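\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title{Nearly Isometric Isomorphisms Between Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, $p\neq2$, and $n\ge2$. We find $\eps>0$, depending only on $p$ and $n$,
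such that two compact Riemannian $n$-manifolds, with or without boundary, are diffeomorphic
whenever their Sobolev spaces $W^{1,p}$ have Banach--Mazur distance less than $1+\eps$.
Every isomorphism of small distortion acts on gradients approximately as a weighted
composition with a nearly conformal homeomorphism. For $p\neq n$ we characterize
Banach--Mazur convergence of Sobolev spaces and show that euclidean domains with nearly
isometric Sobolev spaces are nearly congruent.
\end{abstract}

\maketitle

\section{Introduction}

How much a Banach space of functions remembers about the underlying set depends on how
accurately its norm is known. By the Banach--Stone theorem, an isometry from $\mathrm C(X)$
onto $\mathrm C(Y)$ comes from a homeomorphism of the compact spaces $X$ and $Y$, whereas by
Milutin's theorem all uncountable compact metric spaces give isomorphic Banach spaces.
Amir~\cite{Ami65} and Cambern~\cite{Cam67} located the transition: $X$ and $Y$ are homeomorphic
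as soon as there is an isomorphism $T$ with $\|T\|\,\|T^{-1}\|<2$. This bound does not depend
on $X$ and $Y$.

Similar stability results are known for other spaces. In 1973 Rochberg~\cite{Roc73} related
isomorphisms of small distortion between spaces of analytic functions to the moduli of the
underlying domains. In 1983 Alspach~\cite{Als83} proved that isomorphisms of small distortion
between $L^p$-spaces are close to isometries, and the latter are described by Lamperti's
theorem~\cite{Lam58}.

For Sobolev spaces, Vodop'janov and Gol'd\v{s}te\u{\i}n~\cite{VG75} connected certain order
isomorphisms of $W^{1,n}$ with quasiconformal maps. Isometries for norms built from the partial
derivatives were studied by Diestel and Koldobsky~\cite{DK06}, by Diestel~\cite{Die09}, and recently
by Hamad~\cite{Ham26}. Biegert and Nittka~\cite{BN} considered the rotation invariant norm on
euclidean domains. For $p>2$ they showed that an order bounded isometry $T$ with
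$W^{1,p}_0(\Omega_2)\subset TW^{1,p}_0(\Omega_1)$ is locally induced by rigid motions, and they
deduced congruence of the domains under further mild conditions. All these results need either the
exact norm or the order. At the other extreme, $W^{1,p}(M)$ is isomorphic to $L^p(0,1)$ for every
compact manifold $M$ and $1<p<\infty$, cf.~\cite{PW03}. We are not aware of any result in between.

In this article we prove an Amir--Cambern theorem for Sobolev spaces. Let $1<p<\infty$, $p\ne2$,
let $M$ and $N$ be compact connected Riemannian manifolds of dimension $n\ge2$, possibly with
boundary, and let $T$ be any linear bijection from $W^{1,p}(M)$ to $W^{1,p}(N)$ such that
$\|T\|$ and $\|T^{-1}\|$ are at most $1+\eps$. We show that for small $\eps$ the manifolds are
\emph{diffeomorphic}, and that there are a sign and a $(1+\delta)$-quasiconformal homeomorphism
$\xi\colon N\to M$, with Jacobian $J_\xi$, such that
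\[
	\bigl\|d(Tu)\mp J_\xi^{\frac1p-\frac1n}\,\xi^*du\bigr\|_{L^p(N)}\le\delta\,\|u\|_{W^{1,p}(M)}
	\quad\text{for all }u\in W^{1,p}(M).
\]
Here $\delta\to0$ as $\eps\to0$. Both $\delta$ and the threshold for $\eps$ are
\emph{independent of $M$ and $N$}. No bound on curvature, volume or diameter is involved, and
nothing is assumed about the order. For instance, whatever metrics are chosen, the Sobolev spaces
of the standard and of an exotic $7$-sphere stay a definite distance apart. For $p\neq n$ we
also determine exactly when $W^{1,p}(N_k)$ converges to $W^{1,p}(M)$ in the Banach--Mazur distance,
and we obtain a stable form of the congruence theorem of~\cite{BN} for smooth domains.
Our proof is by compactness and gives no numerical value for the threshold.

The idea is that a nearly isometric operator becomes an exact isometry of flat model spaces if one
passes first to small scales and then lets $\eps$ tend to zero. The main difficulty is to prove that
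the operator neither spreads out a concentrated function nor makes it oscillate.
Several tools are borrowed. Detecting disjointness by Clarkson's inequality goes back to~\cite{Lam58}
and is also the starting point of~\cite{BN}. We use concentration functions as in~\cite{Lio84} and a
variant of the decomposition lemma of~\cite{FMP98}. The link between commutators and mean oscillation
is modelled on~\cite{CRW76,Uch78}, and the smoothing argument follows the pattern of Shikata's
theorem on bi-Lipschitz maps~\cite{Shi66}.

We proceed in the following order. Section~\ref{sec:pre} fixes notation and contains three elementary
lemmas. Section~\ref{sec:model} classifies the isometries of the flat model spaces, and
Section~\ref{sec:ultra} shows that a sequence of nearly isometric operators produces such isometries.
In Section~\ref{sec:homeo} we assemble this local information into a homeomorphism and arrive at
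the main result, Theorem~\ref{thm:main}. The consequences for the Banach--Mazur distance are
drawn in Section~\ref{sec:app}.

\section{Preliminaries and Notation}\label{sec:pre}

Throughout, $1<p<\infty$, $p\neq2$, and functions are real-valued. A \emph{manifold} is a compact
connected smooth Riemannian manifold of dimension at least two, possibly with boundary.
The closure of a bounded smooth domain in $\R^n$ is an example. We norm $W^{1,p}(M)$ by
\[
	\|u\|^p\coloneqq\|u\|_p^p+\|du\|_p^p=\int_M|u|^p+\int_M|du|^p,
\]
and we write $L^p(T^*M)$ for the $p$-integrable $1$-forms. In $\R^n$ we identify $1$-forms with
vector fields, and $B_R$ is the ball of radius $R$ about $0$.
An \emph{$\eps$-isometry} is a linear bijection $T$ with $\|T\|\le1+\eps$ and
$\|T^{-1}\|\le1+\eps$. The Banach--Mazur distance $\dBM$ is the infimum of $\|T\|\,\|T^{-1}\|$ over
all isomorphisms.

In normal coordinates near the boundary a metric has the form $dt^2+g_t$. Freezing $g_t$ for small
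$t$, we can make it a product near the boundary by a uniformly small change. Then the
\emph{double} of $M$ is a closed manifold with an isometric reflection. If $\partial M=\emptyset$,
the double is understood to be $M$.

A homeomorphism $\xi\colon N\to M$ of $n$-manifolds is \emph{$K$-quasiconformal} if it is of class
$W^{1,n}_{\mathrm{loc}}$ in the interior and $D\xi$ is invertible with $\|D\xi\|\,\|(D\xi)^{-1}\|\le K$
almost everywhere. We use the following standard facts, see~\cite{Vai71,IM01}, and~\cite{Res94,Boj85}
for the last one.
\begin{enumerate}[(Q1)]
\item The inverse is again $K$-quasiconformal, both maps preserve null sets, and the substitution
	rule holds with $J_\xi\coloneqq|\det D\xi|$.
\item A homeomorphism $\xi$ is $K$-quasiconformal if for all $y$ and all small $r$ the maximum of
	$\dist(\xi(y),\xi(\cdot))$ on the sphere of radius $r$ about $y$ is at most $K$ times its minimum.
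\item For $n\ge3$, a $1$-quasiconformal homeomorphism between domains in $S^n$ is a M\"obius
	transformation.
\item Given $q<\infty$, a $K$-quasiconformal map belongs to $W^{1,q}$ if $K<K(n,q)$, where $K(n,q)>1$.
	This holds up to the boundary by doubling.
\end{enumerate}
For $K$-quasiconformal $\xi$ we put
\[
	U_\xi F\coloneqq J_\xi^{\frac1p-\frac1n}\,\xi^*F .
\]
Then $|U_\xi F|$ agrees with $J_\xi^{1/p}\,|F|\circ\xi$ up to a factor between $K^{-1}$ and $K$. Hence
$U_\xi$ is a $(K-1)$-isometry from $L^p(T^*M)$ to $L^p(T^*N)$.

\begin{lemma}\label{lem:clarkson}
	For $a,b\in\R^n$ let $q(a,b)\coloneqq|a+b|^p+|a-b|^p-2|a|^p-2|b|^p$. Then
	\[
		0\le\frac{q(a,b)}{2^{p-1}-2}\le|a|^p+|b|^p .
	\]
	Equality holds on the left if and only if $a=0$ or $b=0$, and on the right if $a=\pm b$.
\end{lemma}
\begin{proof}
	Let $p>2$ and $t\coloneqq(|a|^2+|b|^2)^{p/2}$. The parallelogram law and convexity give
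	$2t\le|a+b|^p+|a-b|^p\le2^{p/2}t$. Moreover, $|a|^p+|b|^p\le t\le2^{p/2-1}(|a|^p+|b|^p)$, where the first
	inequality is strict unless $a=0$ or $b=0$. For $p<2$ all four inequalities are reversed.
\end{proof}

The next lemma is the source of rigidity, and it fails in dimension one.

\begin{lemma}\label{lem:necas}
	For $n\ge2$, every cube $Q\subset\R^n$ and every $\theta\in L^p(Q)$,
	\[
		\inf_{c\in\R}\|\theta-c\|_{L^p(Q)}\le C(n,p)\sum_{l=1}^n\ \inf_{v\in W^{1,p}(Q)}\|\theta e_l-\nabla v\|_{L^p(Q)}.
	\]
\end{lemma}
\begin{proof}
	By scaling let $Q$ be the unit cube. Ne\v cas' inequality~\cite{Nec66} bounds the left hand side by
	$C\sum_j\|\partial_j\theta\|_{W^{-1,p}(Q)}$. Given $j$, choose $l\ne j$ and use
	$\partial_j\theta=\partial_j(\theta-\partial_lv)+\partial_l(\partial_jv)$.
\end{proof}

Finally, we show that up to a pointwise sign every $1$-form is nearly the differential of a small function.
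For $0<\eta<1$ let
\[
	\gamma_\eta(z)\coloneqq\bigl(\min\{\dist(z_1,\eta\mathbb Z),\,1-|z|\}\bigr)_+ .
\]
Then $|\nabla\gamma_\eta|=\one_{B_1}$, and $\nabla\gamma_\eta=\pm e_1$ on $B_{1-\eta}$, almost everywhere.
Let $x\in M$, let $r$ be small with $\dist(x,\partial M)\ge\sqrt r$, and let $L\colon\R^n\to T_xM$ be a linear
isometry. The function $v$ on $M$ which is given by $v(\exp_x(rLz))=r\gamma_\eta(z)$ for $z\in B_1$ and
vanishes elsewhere is called an \emph{$\eta$-bump of radius $r$}.

\begin{lemma}\label{lem:bumps}
	Let $F\in L^p(T^*M)$, $0<\eta<1$ and $\rho>0$. There are finitely many $\eta$-bumps $v_l$ of radius at most
	$\rho$ with disjoint supports and numbers $a_l$ such that, for every choice of signs, $h\coloneqq\sum_l\pm a_lv_l$
	satisfies
	\[
		\|h\|_p\le2\rho\|dh\|_p,\qquad
		\bigl\|\min\{|dh-F|,|dh+F|\}\bigr\|_p\le C(n,p)\,\eta^{1/p}\|F\|_p .
	\]
\end{lemma}
\begin{proof}
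	We may assume that $F$ is continuous and not zero. By Vitali's theorem we cover $M$, up to a set of
	arbitrarily small measure, by finitely many disjoint balls $B(x_l,r_l)$ whose radii are admissible and as
	small as we like. Let $a_l\coloneqq|F(x_l)|$ and let $L_le_1$ point in the direction of $F(x_l)$.
	On $B(x_l,(1-\eta)r_l)$ the form $a_l\,dv_l$ is uniformly close to $F$ or $-F$ at almost every point.
	The remaining shell carries at most the fraction $2n\eta$ of the volume of the ball, and there both
	$|a_l\,dv_l|$ and $|F|$ are close to $a_l$. This gives the second estimate. The first one holds
	since $|v_l|\le2r_l|dv_l|$ almost everywhere.
\end{proof}

\section{Isometries between Spaces of Gradients}\label{sec:model}

A \emph{model domain} is either $\R^n$ or the half-space $\{z_n>0\}$, where $n\ge2$. For a model domain $D$
let $\cG(D)$ be the space of curl-free fields in $L^p(D;\R^n)$. These are the gradients in $L^p$ of functions
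which lie in $W^{1,p}(D\cap B_R)$ for all $R$. Cutting off and using Poincar\'e's inequality on annuli, one
sees that the gradients of functions in $\mathrm C^\infty_c(\overline D)$ are dense in $\cG(D)$.

In this section $D$ and $D'$ are model domains in $\R^n$, and $S$ is a linear isometry from $L^p(D;\R^n)$ onto
$L^p(D';\R^n)$ with the following two properties.
\begin{enumerate}[(H1)]
\item There is an algebra isomorphism $\tau\colon L^\infty(D)\to L^\infty(D')$ with $S(\chi F)=\tau(\chi)SF$
	for all $\chi$ and $F$.
\item $S\cG(D)=\cG(D')$.
\end{enumerate}
The isomorphism $\tau$ has the form $\tau(\chi)=\chi\circ\phi$, where $\phi$ is a Borel bijection between subsets
of full measure of $D'$ and $D$ that preserves null sets in both directions~\cite[Chapter~15]{Roy88}.
Hence $SF=A\,(F\circ\phi)$ for a measurable matrix function $A$. Testing the isometry with $F=\one_Ea$, $a\in\R^n$,
we find that $|Aa|=w|a|$, where $w>0$ and $w^p$ is the density of the measure $E\mapsto|\phi(E)|$.

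\begin{lemma}\label{lem:comp}
	There is $\lambda\neq0$ such that $u\circ\phi$ is weakly differentiable and $S\nabla u=\lambda\nabla(u\circ\phi)$
	for all $u\in\mathrm C^\infty_c(\overline D)$. Moreover, $\phi$ is approximately differentiable almost everywhere,
	$A=\lambda(D\phi)^T$, and $w^n=|\lambda|^nw^p$.
\end{lemma}
\begin{proof}
	Choose a potential $v_u$ of $S\nabla u$, depending linearly on $u$, and let $h_u\coloneqq v_u\circ\phi^{-1}$.
	The field $\arctan(v_u)\nabla v_u$ belongs to $\cG(D')$. By (H1) and (H2), $\arctan(h_u)\nabla u\in\cG(D)$, so
	\[
		d(\arctan h_u)\wedge du=0
	\]
	in the sense of distributions. Thus, near every point where $du\neq0$, the function $h_u$ agrees almost everywhere
	with a function of $u$.

	Fix $B\coloneqq D\cap B_R$ and test functions $u^1,\dots,u^n$ with $u^l=z_l$ on $B$, and let $h\coloneqq(h_{u^l})_l$.
	For each $a\in\R^n$, the function $a\cdot h$ depends only on $a\cdot z$ in the convex set $B$. Given $t\in\R^n$,
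	we apply this to a basis of $t^\perp$ and get $h(z+t)-h(z)\in\R t$ for almost every $z$ with $z,z+t\in B$. By
	Fubini's theorem, $h(z)-h(z')=\lambda(z,z')(z-z')$ for almost all pairs. Summing over the sides of a
	non-degenerate triangle shows that the three coefficients agree. Since almost all triangles are non-degenerate,
	$\lambda$ is a constant, and $h(z)-\lambda z$ is constant on $B$.

	Now let $u$ be arbitrary and $|a|>\|\nabla u\|_\infty$. Then $u_a\coloneqq u+\sum_l a_lu^l$ has no critical point in
	$B$, and $g\coloneqq h_u-\lambda u$ differs from $h_{u_a}-\lambda u_a$ by a constant on $B$. So $g$ is locally a function
	of $u_a$, whence $d(\arctan g)\wedge(du+a)=0$ on $B$. Subtracting the identities for $a$ and $2a$ and varying $a$,
	we see that $g$ is constant on $B$. In particular $\lambda$ does not depend on $R$, and $v_u-\lambda\,u\circ\phi$ is
	constant on $D'$. As $S$ is injective, $\lambda\ne0$.

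	On $\phi^{-1}(B)$ the map $\phi$ coincides with the Sobolev map $(u^l\circ\phi)_l$. Therefore it is approximately
	differentiable almost everywhere, with $\lambda(D\phi)^T=A$. It is injective and preserves null sets, so
	$|\det D\phi|=w^p$ by the area formula~\cite{Haj93}. On the other hand $|\det D\phi|=(w/|\lambda|)^n$.
\end{proof}

\begin{theorem}\label{thm:model}
	Under \textup{(H1)} and \textup{(H2)} we have $SF=\lambda\phi^*F$, where $\phi$ is a M\"obius transformation that maps
	$\overline{D'}\cup\{\infty\}$ onto $\overline D\cup\{\infty\}$. If $p\ne n$, then $\phi$ is a similarity.
\end{theorem}
\begin{proof}
	Let $p\ne n$. By Lemma~\ref{lem:comp}, $c\coloneqq w/|\lambda|$ is constant and $|\nabla(u\circ\phi)|\le c\|\nabla u\|_\infty$.
	Since $D'$ is convex, letting $u$ run through a countable family of smoothed cone functions shows that $\phi$ is
	$c$-Lipschitz outside a null set. The same argument for $S^{-1}$ shows that $\phi^{-1}$ is $c^{-1}$-Lipschitz.
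	So $\phi$ is a similarity.

	Let $p=n$, so that $n\ge3$. Stereographic projection identifies the compactified domains with spheres or closed
	hemispheres $\widehat D$ and $\widehat D'$. The $n$-energy is conformally invariant and points have zero $n$-capacity,
	so $\cG(D)$ becomes $dW^{1,n}(\widehat D)$. The formula $S\nabla u=\lambda\nabla(u\circ\phi)$ extends to all
	$u\in W^{1,n}(\widehat D)$ by density and convergence almost everywhere. Hence composition with $\phi$ is a bijection from
	$W^{1,n}(\widehat D)$ to $W^{1,n}(\widehat D')$. In particular $\phi\in W^{1,n}(\widehat D';\R^{n+1})$.

	We claim that $\phi$ has a continuous representative. Fix $y\in\widehat D'$ and a small $\eta>0$. Let $o(r)$ be the
	oscillation of $\phi$ on the relative boundary of $B\coloneqq B(y,r)\cap\widehat D'$. By the Sobolev embedding on spheres
	and hemispheres, $o(r)^n/r$ is integrable near $0$. Hence there are arbitrarily small $r$ for which the trace of $\phi$ on
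	this boundary takes values in a closed ball $V$ of radius $\eta$. For $u\coloneqq\dist(\cdot,V)$ we get
	$\one_B\,(u\circ\phi)\in W^{1,n}(\widehat D')$, and therefore $\one_{\phi(B)}u\in W^{1,n}(\widehat D)$. Thus $\one_{\phi(B)}$ is
	weakly differentiable, hence constant, on the interior of $\widehat D\setminus V$, which is connected. For small $r$ the set
	$\phi(B)$ has small measure, so the constant is $0$. This means that $\phi(B)\subset V$ up to a null set, and the claim follows.

	By symmetry $\phi$ is a homeomorphism. Its derivative is conformal almost everywhere, so (Q3) applies.
\end{proof}

\section{Isometries between Ultraproducts}\label{sec:ultra}

From now until Theorem~\ref{thm:main} we fix manifolds $M_k$ of dimension $n$ and $N_k$ of dimension $n'$, whose
metrics are products near the boundary, and $\eps_k$-isometries
\[
	T_k\colon W^{1,p}(M_k)\to W^{1,p}(N_k),\qquad\eps_k\to0 .
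\]
We also fix a free ultrafilter on $\mathbb N$. Limits are taken along it, and \emph{for most $k$} means for all $k$ in a
set of the ultrafilter. We use double indices $i=(k,j)$ and put $\lim_i\coloneqq\lim_k\lim_j$. This is the limit along an
ultrafilter on $\mathbb N^2$, which gives a meaning to \emph{for most $i$}. Families need only be defined for most indices.
The second index serves to reach arbitrarily small scales while the manifolds and the operator are kept fixed.

Let $X$ and $\cL$ be the ultraproducts, indexed by $i=(k,j)$, of the spaces $W^{1,p}(M_k)$ and $L^p(T^*M_k)$. A prime
denotes the corresponding object for the $N_k$. The $T_k$ induce a surjective isometry $T\colon X\to X'$.
The ultraproduct of the lattices $L^p(M_k)$ is a space $L^p(\Sigma)$, where $\Sigma$ is a disjoint union of finite measure
spaces, see~\cite{Hei80}. After a measurable choice of orthonormal bases, $\cL=L^p(\Sigma;\R^n)$. Continuous positively
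homogeneous pointwise operations, such as $F\mapsto|F|$, can be computed on representatives. A uniformly bounded family
of functions acts on $\cL$ as multiplication by an element of $L^\infty(\Sigma)$. Subsets of $\Sigma$ and their unions are
understood in the measure algebra.

Let $X_0$ be the closed subspace of those $u\in X$ for which the weak limits of $(u_{k,j})_j$ tend to zero in norm.
Since each $T_k$ is weakly continuous, $TX_0=X_0'$. By Rellich's theorem, $X_0$ consists of the classes of the bounded
families with $\lim_j\|u_{k,j}\|_p=0$ for most $k$. Hence $d$ maps $X_0$ isometrically onto a closed subspace
\[
	Z\coloneqq dX_0\subset\cL .
\]
Lemma~\ref{lem:bumps} with $\eta=1/k$ and $\rho=1/j$ shows:
\begin{equation}\label{eq:sign}
	\text{for every $F\in\cL$ there is $\theta\in L^\infty(\Sigma)$ with $|\theta|=1$ and $\theta F\in Z$.}
\end{equation}

\begin{proposition}\label{prop:Phi}
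	We have $n=n'$. There are a surjective linear isometry $\Phi\colon\cL\to\cL'$ and an algebra isomorphism
	$\tau\colon L^\infty(\Sigma)\to L^\infty(\Sigma')$ such that
	\[
		dTu=\Phi\,du,\qquad\Phi(\chi F)=\tau(\chi)\Phi F
	\]
	for all $u\in X$, $\chi\in L^\infty(\Sigma)$ and $F\in\cL$. In particular, $\Phi Z=Z'$.
\end{proposition}
\begin{proof}
	For $u\in X$ and $h\in X_0$ the expression $\|u+h\|^p+\|u-h\|^p-2\|u\|^p-2\|h\|^p$ equals $\int q(du,dh)$, because the terms
	of order zero cancel. Hence
	\begin{equation}\label{eq:q}
		\int_\Sigma q(du,dh)=\int_{\Sigma'}q(dTu,dTh).
	\end{equation}
	By Lemma~\ref{lem:clarkson}, the isometry $T_0\colon Z\to Z'$, $dh\mapsto dTh$, and its inverse preserve disjointness.

	For $A\subset\Sigma$ let $Z(A)$ be the space of elements of $Z$ that vanish outside $A$. By~\eqref{eq:sign}, $A$ is the union
	of their supports. Let $A'$ be the union of the supports of the elements of $T_0Z(A)$. Taking disjoint complements in $Z$
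	and $Z'$ gives $T_0Z(A^c)=Z'(A'^c)$, and doing so again gives $T_0Z(A)=Z'(A')$. The same construction for $T_0^{-1}$ shows
	that $A\mapsto A'$ is an order isomorphism of the measure algebras. It induces $\tau$.

	Given $u\in X$ and $A$, use~\eqref{eq:sign} to pick $h\in X_0$ with $dh=\theta\one_Adu$. Then $dTh$ vanishes outside $A'$ and has norm
	$\|\one_Adu\|_p$. So~\eqref{eq:q} and Lemma~\ref{lem:clarkson} yield
	\[
		2\|\one_Adu\|_p^p\le\|\one_{A'}dTu\|_p^p+\|\one_Adu\|_p^p .
	\]
	Together with the same estimate for $T^{-1}$ this gives $\|\one_Adu\|_p=\|\one_{A'}dTu\|_p$. Consequently
	\[
		\Phi\Bigl(\sum_l\one_{A_l}du_l\Bigr)\coloneqq\sum_l\one_{A_l'}\,dTu_l,
	\]
	where $(A_l)$ is a finite partition of $\Sigma$, is well-defined, linear and isometric. By~\eqref{eq:sign} it is defined on all of
	$\cL$ and is onto. It satisfies $\Phi(\chi F)=\tau(\chi)\Phi F$ for simple $\chi$, hence for all $\chi$.

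	If $A$ has finite positive measure, then the fields $\Phi(\one_Ae_l)$, $l=1,\dots,n$, are linearly independent at almost every point
	of $A'$, since a relation with bounded coefficients would pull back under $\tau$. Thus $n\le n'$, and $n=n'$ by symmetry.
\end{proof}

We now introduce the charts in which we magnify the manifolds.

\begin{definition}
	A \emph{frame} $b$ for $(M_k)$ consists of a model domain $D$ and maps $\kappa_i=\exp_{x_i}\circ A_i$ into the double of $M_k$.
	Here $x_i\in M_k$, and $A_i\colon\R^n\to T_{x_i}M_k$ is an affine similarity of ratio $r_i$ such that $\lim_jr_{k,j}=0$ and
	$|A_i(0)|/r_i$ is bounded. If $D=\R^n$, we require $\lim_i\dist(x_i,\partial M_k)/r_i=\infty$. Otherwise we require that
	$x_i\in\partial M_k$ and that $A_i$ maps $D$ onto the inward half-space.
\end{definition}

Since $j$ tends to infinity first, on every bounded part of $\overline D$ the $\kappa_i$ are charts of $M_k$ for most $i$, and in these
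charts the metric divided by $r_i^2$ converges uniformly to the euclidean one. Composing a frame with a similarity between model
domains gives a frame. Every family of points $x_i\in M_k$ and radii $r_i$ with $\lim_jr_{k,j}=0$ \emph{lies in a frame}, meaning that
the frame has ratios $r_i$ and $x_i=\kappa_i(z_i)$ with $z_i\to z\in\overline D$.

A frame defines an isometry $I_b\colon L^p(D;\R^n)\to\cL$ and a contraction $E_b\colon\cL\to L^p(D;\R^n)$ by
\[
	I_bF\coloneqq\bigl(r_i^{1-n/p}(\kappa_i^{-1})^*F\bigr)_i,\qquad
	E_bF\coloneqq\operatorname*{w-lim}_i\,r_i^{n/p-1}\kappa_i^*F_i .
\]
The first formula is meant for boundedly supported $F$, and the second one on bounded subsets of $D$. We have $E_bI_b=\id$,
$I_b\cG(D)\subset Z$ and $E_bZ=\cG(D)$. For boundedly supported $\chi\in L^\infty(D)$, the family $\chi\circ\kappa_i^{-1}$, extended by zero,
gives $\chi^b\in L^\infty(\Sigma)$, and $I_b(\chi F)=\chi^bI_bF$ and $E_b(\chi^bF)=\chi E_bF$.

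For bounded $V\subset D$ let $m_V\coloneqq|I_b(\one_Ve_1)|$. Let $\Sigma_b$ be the union of the supports of all $m_V$, and let
$\cL_b\coloneqq\one_{\Sigma_b}\cL$. The integral of $|E_bF|$ over $V$ is at most $\int|F|m_V^{p-1}$, so $E_bF$ depends only on
$\one_{\Sigma_b}F$. On $\Sigma_b$ the function $\chi^b$ is defined for all $\chi\in L^\infty(D)$ by exhaustion. These functions form a subalgebra
$\cA_b\cong L^\infty(D)$ of $L^\infty(\Sigma_b)$. The elements that are dominated by a multiple of some $m_V$ are dense in $\cL_b$. Hence bounded
convergence $\chi_t\to\chi$ almost everywhere implies $\chi_t^bF\to\chi^bF$ for all $F\in\cL_b$. Also, $\cA_b$ is closed under bounded strong limits
of multiplication operators on $\cL_b$, because $\|\chi^bm_V\|_p=\|\chi\|_{L^p(V)}$.

The next three lemmas describe how multiplication operators interact with $Z$.

\begin{lemma}\label{lem:cutoff}
	Let $\chi\in\mathrm C^\infty_c(\overline D)$. Then $F\mapsto\chi^bF+Z$ is a compact operator from $Z$ to $\cL/Z$, and it vanishes on all $F\in Z$
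	with $E_bF=0$.
\end{lemma}
\begin{proof}
	Let $\chi$ be supported in $B_R$ and let $F=dv$. Subtract from $r_i^{n/p-1}v_i\circ\kappa_i$ its mean on $D\cap B_R$ and call the result $\tilde v_i$.
	By Rellich's theorem, $\tilde v_i$ converges in $L^p(D\cap B_R)$ to the potential $u$ of $E_bF$ with mean zero. The functions $\chi\tilde v_i$,
	transported back to $M_k$, define an element of $X_0$. From $\nabla(\chi\tilde v_i)=\chi\nabla\tilde v_i+\tilde v_i\nabla\chi$ we obtain
	$\chi^bF+I_b(u\nabla\chi)\in Z$. The map $F\mapsto u\in L^p(D\cap B_R)$ is compact and factors through $E_b$.
\end{proof}

For a cube $Q\subset D$ with center $z_Q$ let $\beta_Q\in\mathrm C_c^\infty(2Q)$ be a rescaled copy of a fixed cutoff with $\beta_Q=1$ on $Q$. Let
$F_{Q,l}\in\cG(D)$ be the gradient of $\beta_Q(z)\,(z-z_Q)_l$. Then $F_{Q,l}=e_l$ on $Q$ and $\|F_{Q,l}\|_p\le C|Q|^{1/p}$.

\begin{lemma}\label{lem:osc}
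	For every $\chi\in L^\infty(\Sigma)$ and every cube $Q\subset D$,
	\[
		\inf_{c\in\R}\|(\chi-c)m_Q\|_p\le C(n,p)\sum_{l=1}^n\dist(\chi I_bF_{Q,l},Z).
	\]
	In particular, if $\chi Z\subset Z$, then $\chi$ is constant on $\Sigma_b$.
\end{lemma}
\begin{proof}
	Truncating a representative of $\chi m_Q$, we find uniformly bounded functions $\chi_i$ on $Q$ such that $(\chi_i\circ\kappa_i^{-1})_i$ agrees with
	$\chi$ on the support of $m_Q$. Let $dv\in Z$. Multiplying $\chi I_bF_{Q,l}-dv$ by $\one_Q^b$, we see that its norm is at least
	$\lim_i\|\chi_ie_l-\nabla\tilde v_i\|_{L^p(Q)}$, where $\tilde v_i\coloneqq r_i^{n/p-1}v_i\circ\kappa_i$. Now apply Lemma~\ref{lem:necas} to $\chi_i$.
	The last claim follows since $D$ is connected and covered by overlapping cubes.
\end{proof}

\begin{lemma}\label{lem:band}
	We have $\one_{\Sigma_b}Z\subset Z$.
\end{lemma}
\begin{proof}
	Let $F\in Z$. Subtracting $I_bE_bF\in Z\cap\cL_b$, we may assume that $E_bF=0$. If cutoffs $\chi$ increase to $1$, then $\one_{\Sigma_b}\chi^bF$ tends to
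	$\one_{\Sigma_b}F$. By the proof of Lemma~\ref{lem:cutoff} we may thus assume that $F$ is given in the charts by $\nabla\tilde v_i$, where the $\tilde v_i$
	are bounded in $W^{1,p}(D)$ and supported in a fixed ball $B_R$, $R\ge1$. In the case of a half-space we extend them by reflection.

	The maximal functions $g_i$ of $|\tilde v_i|+|\nabla\tilde v_i|$ are bounded in $L^p(\R^n)$. Lipschitz truncation~\cite{AF84}, followed by a cutoff,
	provides for each $t>0$ functions $\tilde v_i^t$ that are supported in $B_{2R}$, are $Ct$-Lipschitz, and agree with $\tilde v_i$ on $\{g_i\le t\}$. Thus
	\[
		|\nabla\tilde v_i^t-\nabla\tilde v_i|\le C\,(g_i-t/2)_+\one_{B_{2R}} .
	\]
	The $\nabla\tilde v_i^t$ define $F^t\in Z\cap\cL_b$. With $V\coloneqq D\cap B_{2R}$ and $g\in L^p(\Sigma)$ given by the rescaled $g_i\one_V$, we have
	$|F^t-F|\le C(g-tm_V/2)_+$. On $\Sigma_b$ the function $g$ vanishes wherever $m_V$ does. Hence $F^t\to\one_{\Sigma_b}F$ as $t\to\infty$ by dominated convergence.
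\end{proof}

We can now show that $\Phi$ does not spread out the functions that live in a frame.

\begin{proposition}\label{prop:frames}
	For every frame $b$ for $(M_k)$ there is a frame $b'$ for $(N_k)$ with $\tau(\one_{\Sigma_b})=\one_{\Sigma'_{b'}}$.
\end{proposition}
\begin{proof}
	Fix a unit cube $Q\subset D$. Represent $\Phi I_b(\one_Qe_1)$ by forms $G_i$ of norm one, and consider the probability measures $\nu_i\coloneqq|G_i|^p\vol$ on $N_k$.
	Lemma~\ref{lem:osc} gives the following implication for uniformly bounded families $\chi=(\chi_i)$ on $N_k$:
	\begin{equation}\label{eq:const}
		\chi\,\Phi I_bF_{Q,l}\in Z'\text{ for all }l\quad\Longrightarrow\quad\lim_i\int|\chi_i-c|^p\,d\nu_i=0\text{ for some }c\in\R .
	\end{equation}

	Let $\nu_k$ be the weak limit of $(\nu_{k,j})_j$. We claim that $\nu_k$ has an atom of mass greater than $1/4$ for most $k$. Otherwise there are Borel sets whose
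	$\nu_k$-measure lies between $1/3$ and $2/3$. Approximate their indicator functions in $L^p(\nu_k)$, with error tending to zero, by smooth $\chi_k\colon N_k\to[0,1]$.
	Since $\chi_k$ does not depend on $j$, the product rule shows that $\chi Z'\subset Z'$. This contradicts~\eqref{eq:const}.

	Let $0<\alpha<1/4$. Let $s_i>0$ be the least radius of a closed ball of $\nu_i$-measure at least $\alpha$, and let $y_i$ be the center of such a ball. By the claim,
	$\lim_js_{k,j}=0$ for most $k$. So $(y_i,s_i)$ lies in a frame $b'$, with model domain $D'$. For most $i$ the ball $B(y_i,3s_i)$ is covered by $C(n)$ balls of radius
	$s_i/2$. We choose $\alpha$ so small that $C(n)\alpha\le1/2$. Then $\nu_i(B(y_i,3s_i))\le1/2$.

	Take $\chi\in\mathrm C_c^\infty(\overline{D'})$ such that $\chi^{b'}$ is $1$ on the closed ball of radius $s_i$ about $y_i$ and $0$ outside $B(y_i,3s_i)$. It violates the
	conclusion of~\eqref{eq:const}. By Lemma~\ref{lem:cutoff}, $E_{b'}\Phi I_bF_{Q,l}\neq0$ for some $l$. Hence $\tau(\one_{\Sigma_b})\one_{\Sigma'_{b'}}\neq0$.
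	By Lemma~\ref{lem:band}, $\tau^{-1}(\one_{\Sigma'_{b'}})$ multiplies $Z$ into itself. By Lemma~\ref{lem:osc} it is constant on $\Sigma_b$, and so it equals $1$ there.
	In the same way $\tau(\one_{\Sigma_b})=1$ on $\Sigma'_{b'}$.
\end{proof}

The space $\cL_b$ also contains rapidly oscillating fields. The following proposition says that $\Phi$ does not mix them with the others.

\begin{proposition}\label{prop:S}
	For $b$ and $b'$ as in Proposition~\ref{prop:frames} there is a linear isometry $S$ from $L^p(D;\R^n)$ onto $L^p(D';\R^n)$ that satisfies \textup{(H1)}, \textup{(H2)}
	and $\Phi I_b=I_{b'}S$.
\end{proposition}
\begin{proof}
	We first show that $\tau\cA_b=\cA_{b'}$. Let $\chi\in\mathrm C_c^\infty(\overline{D'})$ and $\tilde\chi\coloneqq\tau^{-1}(\chi^{b'})$. By Lemma~\ref{lem:cutoff}, the operator
	$F\mapsto\tilde\chi F+Z$ is compact on $Z$. As the side length $t$ of $Q$ tends to zero, $|Q|^{-1/p}F_{Q,l}$ tends weakly to zero, whatever the position of $Q$.
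	So by Lemma~\ref{lem:osc} there are constants $c_Q$, bounded by $\|\chi\|_\infty$, with
	\[
		\|(\tilde\chi-c_Q)m_Q\|_p^p\le o(1)\,|Q|\quad\text{as }t\to0,
	\]
	uniformly in $Q$. Summing over the dyadic cubes of side length $t$ in a bounded region, we see that on $\Sigma_b$ the function $\tilde\chi$ is a bounded strong limit
	of step functions from $\cA_b$. Hence it belongs to $\cA_b$. By approximation $\tau^{-1}\cA_{b'}\subset\cA_b$, and equality holds by symmetry.

	Next let $Z_b\coloneqq Z\cap\cL_b$ and $K_b\coloneqq\{F\in Z_b:E_bF=0\}$. We claim that
	\[
		K_b=\{F\in Z_b:\cA_bF\subset Z\}.
	\]
	The inclusion from left to right follows from Lemma~\ref{lem:cutoff} by approximation. Conversely, if $\cA_bF\subset Z$, then $\chi E_bF$ is curl-free for every test
	function $\chi$. Thus $d\chi\wedge E_bF=0$ for all $\chi$, and $E_bF=0$ because $n\ge2$. The claim shows that $\Phi K_b=K_{b'}$.

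	For $F\in Z_b$, the affine space $F+K_b$ contains $I_bE_bF$, and $E_b$ is a contraction that is constant on this space. By strict convexity, $I_bE_bF$ is its unique element
	of least norm. Thus $I_b\cG(D)$ consists exactly of those $F\in Z_b$ that have least norm in $F+K_b$. It follows that $\Phi I_b\cG(D)=I_{b'}\cG(D')$.
	The products of elements of $L^\infty(D)$ and $\cG(D)$ span a dense subspace of $L^p(D;\R^n)$, and likewise for $D'$. Hence $\Phi$ maps the range of $I_b$ onto the range of
	$I_{b'}$, and $S\coloneqq E_{b'}\Phi I_b$ has the required properties.
\end{proof}

\section{Construction of the Homeomorphism}\label{sec:homeo}

We keep the setting of Section~\ref{sec:ultra}. To return from frames to the individual manifolds we use the following observation.

\begin{remark}\label{rem:transfer}
	Consider a property of $k$, a point $x\in M_k$, a radius $r$, and possibly further parameters. Suppose that along every family of such data with $\lim_jr_{k,j}=0$ the property
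	holds for most $i$. Then for most $k$ there is $\rho_k>0$ such that it holds whenever $r\le\rho_k$. Indeed, otherwise we could choose counterexamples with $r_{k,j}\le1/j$.
\end{remark}

For $x\in M_k$ and $r>0$ let $u_{x,r}\coloneqq(r-\dist(x,\cdot))_+$. Let $\nu_{x,r}$ be the probability measure on $N_k$ that is proportional to $|dT_ku_{x,r}|^p\vol$, chosen
arbitrarily if this density vanishes. Let $s(x,r)$ be the least radius of a closed ball of $\nu_{x,r}$-measure at least $2/3$, and let $y(x,r)$ be the center of such a ball.

Let $b$ be a frame, and let $b'$, with charts $\kappa_i'$ and ratios $r_i'$, be as in Proposition~\ref{prop:frames}. By Proposition~\ref{prop:S} and Theorem~\ref{thm:model},
$\Phi I_bF=\lambda I_{b'}\phi^*F$ for a M\"obius transformation $\phi$. Put $\psi\coloneqq\phi^{-1}$. If $z_i\to z\in\overline D$ and $\rho_i\to\rho>0$, then the forms
$r_i^{-n/p}du_{\kappa_i(z_i),\rho_ir_i}$ represent $I_b\nabla(\rho-|\cdot-z|)_+$. Hence the measures $\nu_{\kappa_i(z_i),\rho_ir_i}$, read in the charts $\kappa_i'$, converge in total
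variation to the image under $\psi$ of the normalized Lebesgue measure on $D\cap B(z,\rho)$. In particular, the limits
\[
	\hat s(z,\rho)\coloneqq\lim_i\frac{s(\kappa_i(z_i),\rho_ir_i)}{r_i'},\qquad
	\hat y(z,\rho)\coloneqq\lim_i\kappa_i'^{-1}\bigl(y(\kappa_i(z_i),\rho_ir_i)\bigr)
\]
are finite. The following bounds for them do not depend on the choice of $z_i$ and $\rho_i$.

If $\psi$ is a similarity, we compose $b'$ with it and so arrange that $D'=D$ and $\psi=\id$. Then $\Phi I_b=\pm I_{b'}$. Two frames with this property are said to \emph{match}.
A ball of radius $\rho/2$ contains at most half of the volume of $D\cap B(z,\rho)$, so for matching frames
\begin{equation}\label{eq:sim}
	\rho/2\le\hat s(z,\rho)\le\rho,\qquad|\hat y(z,\rho)-z|\le2\rho .
\end{equation}
Otherwise $\psi$ has a pole $z_0\in\overline D$, which lies on $\partial D$ if $D$ is a half-space, and $|\psi(z)-a|=c/|z-z_0|$ for some $a\in\R^n$ and $c>0$. For $z=z_0$ the limit
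measure gives mass $1-2^{-n}\ge3/4$ to $B(a,2c/\rho)$, and its density is at most $2(\rho/c)^n/|B_1|$. Therefore
\begin{equation}\label{eq:pole}
	c/(2\rho)\le\hat s(z_0,\rho)\le2c/\rho .
\end{equation}
By Theorem~\ref{thm:model} this second case can only occur for $p=n$. We now exclude it altogether.

\begin{proposition}\label{prop:nopole}
	Every frame has a matching frame. For most $k$ we have $s(x,r/8)\le s(x,r)/2$ for all $x\in M_k$ and all sufficiently small $r$, uniformly in $x$.
\end{proposition}
\begin{proof}
	Call $(x,r)$ \emph{bad} if $s(x,r/8)>s(x,r)/2$. Suppose that for most $k$ there are bad pairs with arbitrarily small $r$. Among the bad pairs with $r\le1/j$ choose $(x_i,r_i)$ such
	that $s(x_i,r_i)$ is at least half of the supremum of $s$. This family lies in a frame $b$. By~\eqref{eq:sim} the corresponding $\psi$ is not a similarity, so it has a pole $z_0$.
	By~\eqref{eq:pole}, for fixed $\rho<1$ the pairs $(\kappa_i(z_0),\rho r_i)$ are bad for most $i$. If $\rho$ is small, their value of $s$ exceeds $2s(x_i,r_i)$ for most $i$, again
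	by~\eqref{eq:pole}. This contradicts the choice of $(x_i,r_i)$ and proves the second assertion. As we have just seen, a pole in any frame would produce bad pairs of arbitrarily
	small radius for most $k$. This proves the first one.
\end{proof}

\begin{proposition}\label{prop:homeo}
	For most $k$ there is a $K_k$-quasiconformal homeomorphism $f_k\colon M_k\to N_k$, where $\lim_kK_k=1$, such that for all matching frames
	\begin{equation}\label{eq:blowup}
		\kappa_i'^{-1}\circ f_k\circ\kappa_i\to\id\quad\text{uniformly on bounded subsets of }\overline D .
	\end{equation}
\end{proposition}
\begin{proof}
	By~\eqref{eq:sim} and Remark~\ref{rem:transfer}, for most $k$ and small $r$,
	\[
		\dist\bigl(y(x,r),y(x,r')\bigr)\le9s(x,r)\quad\text{whenever }r/8\le r'\le r .
	\]
	Together with Proposition~\ref{prop:nopole} this shows that $y(x,r)$ converges to a point $f_k(x)$ as $r\to0$, and that $\dist(f_k(x),y(x,r))\le18s(x,r)$ for small $r$.
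	Let $b$ and $b'$ match and let $z_i\to z$. By~\eqref{eq:sim}, the limit of $\kappa_i'^{-1}f_k\kappa_i(z_i)$ is within $20\rho$ of $z$ for every $\rho>0$. This proves~\eqref{eq:blowup}.

	By~\eqref{eq:blowup}, \eqref{eq:sim} and Remark~\ref{rem:transfer}, $f_k$ maps $B(x,r)$ into $B(f_k(x),3s(x,r))$ for most $k$ and small $r$. So $f_k$ is continuous by
	Proposition~\ref{prop:nopole}. In the same way the operators $T_k^{-1}$ give continuous maps $f_k'\colon N_k\to M_k$, and $\kappa_i^{-1}f_k'\kappa_i'\to\id$ for matching frames.
	For arbitrary $x_k\in M_k$, a frame containing $(x_k,1/j)$ shows that $\lim_ij\dist(f_k'f_k(x_k),x_k)=0$. Hence $f_k'f_k(x_k)=x_k$ for most $k$. Since the $x_k$ are arbitrary,
	$f_k'f_k=\id$ for most $k$, and likewise $f_kf_k'=\id$.

	Finally, let $K>1$. By~\eqref{eq:blowup} and Remark~\ref{rem:transfer}, $f_k$ satisfies the condition in (Q2) for most $k$.
\end{proof}

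\begin{proposition}\label{prop:diffeo}
	For most $k$ the map $f_k$ is a uniform limit of diffeomorphisms.
\end{proposition}
\begin{proof}
	We extend $f_k$ by reflection to a homeomorphism of the doubles. Then~\eqref{eq:blowup} holds on bounded subsets of $\R^n$. We embed the double of $N_k$ isometrically in a euclidean
	space such that the reflection is induced by an orthogonal map. For this one may use $(e,e\circ\iota)/\sqrt2$, where $e$ is a Nash embedding and $\iota$ is the reflection.
	Let $\pi$ be the nearest point projection onto the image. Fix a non-zero smooth function $\vartheta\ge0$ with compact support in $[0,1)$, and define
	\[
		f_k^r(x)\coloneqq\pi\left(\frac{\int\vartheta\bigl(r^{-2}\dist(x,x')^2\bigr)f_k(x')\,dx'}{\int\vartheta\bigl(r^{-2}\dist(x,x')^2\bigr)\,dx'}\right),
	\]
	where the integrals are over the double of $M_k$. For small $r$ this map is smooth and commutes with the reflections, and $f_k^r\to f_k$ uniformly as $r\to0$.

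	Let $(x_i,r_i)$ lie in a frame $b$, and let $b'$ match $b$. As $j\to\infty$ for fixed $k$, after rescaling by $r_i$ and $r_i'$, the embedded chart $\kappa_i'$ becomes $\mathrm C^1$-close
	to an affine isometry, $\pi$ becomes $\mathrm C^1$-close to the orthogonal projection onto its image, and the kernel becomes $\mathrm C^1$-close to $\vartheta(|z-z'|^2)$.
	By~\eqref{eq:blowup}, $\kappa_i'^{-1}f_k^{r_i}\kappa_i$ therefore converges locally in $\mathrm C^1$ to the convolution of the identity with an even probability density. This convolution is the identity.

	By Remark~\ref{rem:transfer}, for most $k$ and small $r$ the map $f_k^r$ is a local diffeomorphism of the doubles, hence a covering. Being homotopic to a homeomorphism, it is onto on fundamental
	groups, so it is a diffeomorphism. It commutes with the reflections and is close to $f_k$, so it maps $M_k$ onto $N_k$.
\end{proof}

So far we have only described $T_k$ on concentrated functions. We now pass to all functions. Let $\xi_k\coloneqq f_k^{-1}$, and let $U\colon\cL\to\cL'$ be the surjective isometry induced by the
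$U_{\xi_k}$. Then $|UF|$ is the image of $|F|$ under the lattice isometry induced by $g\mapsto J_{\xi_k}^{1/p}g\circ\xi_k$. Hence $U$, like $\Phi$, intertwines the multiplication operators through an
isomorphism from $L^\infty(\Sigma)$ to $L^\infty(\Sigma')$.

\begin{lemma}\label{lem:sigma}
	There is $\sigma\in\{-1,1\}$ such that $\Phi I_b=\sigma UI_b$ for every frame $b$.
\end{lemma}
\begin{proof}
	Let $b'$ match $b$. The maps $\tilde\xi_i\coloneqq\kappa_i^{-1}\xi_k\kappa_i'$ converge locally uniformly to the identity, and their dilatations tend to $1$. For a cube $Q$ with closure in $D$ we get
	\[
		\lim_i\int_Q\|D\tilde\xi_i\|^n=\lim_i|\tilde\xi_i(Q)|=|Q| .
	\]
	So $D\tilde\xi_i$ converges weakly in $L^n(Q)$ to the identity matrix, and the $L^n$-norms, taken with respect to the Hilbert--Schmidt norm, converge as well. By uniform convexity the convergence is strong.
	For $F\in\mathrm C_c(D;\R^n)$ it follows that $U_{\tilde\xi_i}F\to F$ in measure. As the norms converge, this holds in $L^p$. Thus $UI_b=I_{b'}$, and $\Phi I_b=\sigma_bUI_b$ with a sign $\sigma_b$.

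	The function
	\[
		c_k(x,r)\coloneqq\|dT_ku_{x,r}-U_{\xi_k}du_{x,r}\|_p\big/\|du_{x,r}\|_p
	\]
	is continuous. Along a family that lies in the frame $b$ it tends to $|\sigma_b-1|\in\{0,2\}$. By Remark~\ref{rem:transfer}, for most $k$ it omits the value $1$ on a connected set $M_k\times(0,\rho_k]$.
	So $c_k-1$ has constant sign there, and this sign is the same for most $k$. Hence $\sigma_b$ does not depend on $b$.
\end{proof}

\begin{proposition}\label{prop:global}
	We have $\Phi=\sigma U$.
\end{proposition}
\begin{proof}
	Replacing $T_k$ by $\sigma T_k$, we may assume that $\sigma=1$. Fix $F\in\cL$ and $0<\eta<1$. A normalized family of $\eta$-bumps with $\lim_jr_{k,j}=0$ has differential $I_b\nabla\gamma_\eta$ for a frame $b$.
	By Lemma~\ref{lem:sigma} and Remark~\ref{rem:transfer}, for most $k$ every $\eta$-bump $v$ of radius at most $\rho_k$ satisfies
	\[
		\|dT_kv-U_{\xi_k}dv\|_p\le\eta\|U_{\xi_k}dv\|_p .
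	\]
	Apply Lemma~\ref{lem:bumps} to $F_i$ with $\rho\coloneqq\min\{\rho_k,1/j\}$. The forms $G_l\coloneqq a_lU_{\xi_k}dv_l$ have disjoint supports. For $h_i=\sum_l\pm a_lv_l$ and $G\coloneqq U_{\xi_k}dh_i$, the average
	over all choices of signs of $\int\langle dT_kh_i,|G|^{p-2}G\rangle$ therefore equals
	\[
		\sum_l\int\bigl\langle a_l\,dT_kv_l,|G_l|^{p-2}G_l\bigr\rangle\ge(1-\eta)\sum_l\|G_l\|_p^p=(1-\eta)\|G\|_p^p .
	\]
	We choose signs for which at least the average is attained, and obtain $h\in X$. Since $\Phi dh$ and $Udh$ both have norm $\|dh\|_p$, H\"older's inequality gives $\|\Phi dh+Udh\|_p\ge(2-\eta)\|dh\|_p$.
	By uniform convexity, $\|\Phi dh-Udh\|_p\to0$ as $\eta\to0$. By Lemma~\ref{lem:bumps} there are $\theta_\eta\in L^\infty(\Sigma)$ with $|\theta_\eta|=1$ and $\|dh-\theta_\eta F\|_p\to0$. For $\Psi\coloneqq U^{-1}\Phi$ we thus have
	\begin{equation}\label{eq:Psi}
		\|\Psi(\theta_\eta F)-\theta_\eta F\|_p\to0\quad\text{as }\eta\to0 .
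	\end{equation}
	Now $\Psi$ intertwines the multiplication operators through an automorphism of $L^\infty(\Sigma)$. So $|\Psi(\theta_\eta F)|=|\Psi F|$, and~\eqref{eq:Psi} gives $|\Psi F|=|F|$. As this holds for all $F$, the automorphism
	is the identity. But then the left hand side of~\eqref{eq:Psi} equals $\|\Psi F-F\|_p$, so $\Psi=\id$.
\end{proof}

We have now all parts of the main result.

\begin{theorem}\label{thm:main}
	Let $1<p<\infty$, $p\ne2$, let $n,n'\ge2$, and let $\delta>0$. There is $\eps>0$, depending only on these four numbers, with the following property. Let $M$ and $N$ be compact connected Riemannian manifolds of
	dimensions $n$ and $n'$, with or without boundary, and let $T\colon W^{1,p}(M)\to W^{1,p}(N)$ be an $\eps$-isometry. Then $n=n'$, and there are $\sigma\in\{-1,1\}$ and a homeomorphism $\xi\colon N\to M$ such that
	\begin{enumerate}[(a)]
	\item $\xi$ is $(1+\delta)$-quasiconformal;
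	\item $\xi$ is a uniform limit of diffeomorphisms from $N$ to $M$;
	\item for all $u\in W^{1,p}(M)$,
	\[
		\bigl\|dTu-\sigma J_\xi^{\frac1p-\frac1n}\xi^*du\bigr\|_p\le\delta\|u\|\quad\text{and}\quad\bigl|\,\|Tu\|_p-\|u\|_p\bigr|\le\delta\|u\| .
	\]
	\end{enumerate}
\end{theorem}
\begin{proof}
	It suffices to show that for every sequence of $\eps_k$-isometries with $\eps_k\to0$ and every $\delta>0$ the conclusion holds for most $k$. This statement is not affected if the metrics are changed by factors that
	tend to $1$ uniformly. So we may assume that they are products near the boundary. Then $n=n'$ by Proposition~\ref{prop:Phi}, and $\xi_k$ satisfies (a) and (b) for most $k$ by Propositions~\ref{prop:homeo}
	and~\ref{prop:diffeo}. If (c) failed for most $k$, then functions $u_k$ of norm one that violate it would define an element $u\in X$ with $dTu\neq\sigma Udu$ or $\|Tu\|_p\neq\|u\|_p$.
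	The former is excluded by Proposition~\ref{prop:global}, and the latter because both $T$ and $\Phi$ are isometric.
\end{proof}

\begin{remark}
	For $p=2$ all the spaces are isometric, so the theorem is false. It is also false for $n=1$. For an interval of small length $\ell$, the map that sends $u$ to its mean and its derivative is nearly an isometry onto
	$\R\oplus_pL^p(0,\ell)$. Hence cutting the interval into pieces and permuting them, on the level of derivatives, defines a nearly isometric operator.
\end{remark}

\section{Applications}\label{sec:app}

We now draw conclusions about the Banach--Mazur distance, still for $1<p<\infty$ and $p\neq2$. The first one follows from Theorem~\ref{thm:main} by normalizing an isomorphism.

\begin{theorem}
	For every $n\ge2$ there is $\eps=\eps(n,p)>0$ such that any two manifolds $M$ and $N$ of dimension at most $n$ with
	\[
		\dBM\bigl(W^{1,p}(M),W^{1,p}(N)\bigr)<1+\eps
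	\]
	are diffeomorphic.
\end{theorem}

Theorem~\ref{thm:main} controls the conformal structure uniformly for all manifolds. If one of the manifolds is kept fixed and $p\ne n$, it also controls the conformal factor, and we obtain a complete description of
convergence. Let $\|\omega\|_{\mathrm{BMO}}$ denote the sum of $\|\omega\|_1$ and the supremum of the mean oscillations of $\omega$ over all balls in $M$. Let $P(M)$ be the best constant in Poincar\'e's inequality
$\inf_c\|u-c\|_p\le P(M)\|du\|_p$. In what follows, $o(1)$ refers to $k\to\infty$ and is uniform in all functions and balls.

\begin{lemma}\label{lem:poincare}
	If $M$ and $N_k$ are $n$-manifolds and $\dBM(W^{1,p}(M),W^{1,p}(N_k))\to1$, then $P(N_k)\to P(M)$.
\end{lemma}
\begin{proof}
	Let $T_k\colon W^{1,p}(N_k)\to W^{1,p}(M)$ be $o(1)$-isometries. By Theorem~\ref{thm:main}, $\|dT_k\one\|_p=o(1)\|\one\|$. By Poincar\'e's inequality on $M$, the function $T_k\one$ is within $o(1)\|\one\|$ of a constant.
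	Using the second estimate in Theorem~\ref{thm:main}(c), we get
	\[
		\inf_c\|T_kv-c\|_p=\inf_c\|v-c\|_p+o(1)\|v\| .
	\]
	Take the supremum over $\|v\|\le1$. For a manifold with Poincar\'e constant $P$, the supremum of $\inf_c\|v-c\|_p$ over the unit ball is $P/(1+P^p)^{1/p}$.
\end{proof}

\begin{theorem}\label{thm:bmo}
	Let $M$ and $N_k$ be $n$-manifolds and let $p\ne n$. The following are equivalent.
	\begin{enumerate}[(a)]
	\item $\dBM(W^{1,p}(M),W^{1,p}(N_k))\to1$.
	\item For large $k$ there are $K_k$-quasiconformal homeomorphisms $f_k\colon M\to N_k$ such that $K_k\to1$ and $\|\log J_{f_k}\|_{\mathrm{BMO}}\to0$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	We omit the index $k$ from $f$, $J\coloneqq J_f$ and $w\coloneqq J^{1/p-1/n}$.

	Assume (b). By the John--Nirenberg inequality, $J^t\to1$ in $L^s(M)$ for all $t\in\R$ and $s<\infty$. Let $Y$ be the space of $v\in W^{1,1}(M)$ for which
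	$\|v\|_Y^p\coloneqq\|J^{1/p}v\|_p^p+\|w\,dv\|_p^p$ is finite. By H\"older's inequality and approximation by smooth functions, composition with $f$ is an $o(1)$-isometry from $W^{1,p}(N_k)$ to $Y$.
	Fix $q\in(1,p)$ and $s>p$ with $W^{1,q}(M)\subset L^s(M)$. For large $k$ the embedding of $Y$ into $W^{1,q}(M)$ is bounded uniformly in $k$.

	Let $\Pi$ be the Hodge projection onto the exact $1$-forms on the double of $M$, for a fixed auxiliary metric that is a product near $\partial M$. We restrict it to reflection invariant forms and regard it as an operator on $M$.
	It is a Calder\'on--Zygmund operator, so it is bounded on $L^p$ with any $A_p$-weight, with a bound that depends only on the $A_p$-constant~\cite[Chapters~V and~VI]{Ste93}. Hence $t\mapsto w^t\Pi w^{-t}$ is a uniformly bounded
	holomorphic family of operators on the complexification of $L^p(T^*M)$ in a disc $|t|<c/\|\log w\|_{\mathrm{BMO}}$. As in~\cite{CRW76}, the Schwarz lemma gives $\|w\Pi w^{-1}-\Pi\|=o(1)$.
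	The range of the projection $w\Pi w^{-1}$ is $\{w\,dv:v\in Y\}$. So $\Pi$ maps this space bijectively onto $dW^{1,p}(M)$ and moves each element by $o(1)$ times its norm.

	For $v\in Y$ define $u\in W^{1,p}(M)$ by $du=\Pi(w\,dv)$ and $\int u=\int v$. This is a linear bijection, and $\|du-w\,dv\|_p=o(1)\|v\|_Y$. H\"older's inequality gives $\|du-dv\|_q=o(1)\|v\|_Y$. Hence $\|u-v\|_s=o(1)\|v\|_Y$, and
	therefore $\|u-J^{1/p}v\|_p=o(1)\|v\|_Y$. Thus $v\mapsto u$ is an $o(1)$-isometry, which proves (a).

	Assume (a). Theorem~\ref{thm:main}, applied to $o(1)$-isometries from $W^{1,p}(N_k)$ to $W^{1,p}(M)$, provides $f\colon M\to N_k$ with $K_k\to1$. For smooth $v$ on $M$ and large $k$ we have $v\circ f^{-1}\in W^{1,p}(N_k)$ by (Q4),
	and $U_f\,d(v\circ f^{-1})=w\,dv$. Subtracting a constant from $v$ and using Lemma~\ref{lem:poincare}, we obtain from Theorem~\ref{thm:main}(c) that
	\[
		\dist\bigl(w\,dv,\,dW^{1,p}(M)\bigr)\le o(1)\|w\,dv\|_p .
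	\]
	We apply this with $dv=F_{Q,l}$, where $Q$ is a small cube in one of finitely many fixed charts that flatten the boundary, and use Lemma~\ref{lem:necas}. It follows that there are $r_0>0$ and $C_0>1$, depending on $M$, such that
	\begin{equation}\label{eq:weight}
		\inf_c\|w-c\|_{L^p(B)}\le o(1)\|w\|_{L^p(C_0B)}
	\end{equation}
	for all balls $B$ of radius at most $r_0$. Since $M$ is connected, also $\inf_c\|w-c\|_p\le o(1)\|w\|_p$.

	Let $a(B)^p$ be the mean of $w^p$ over $B$. We claim that $a(C_0B)\le2a(B)$ for all balls if $k$ is large. For radii at least $r_0/C_0$ this follows from the global estimate. Suppose that $B$ is smaller and that the claim holds
	for $C_0B$. Then by~\eqref{eq:weight} for $C_0B$, the function $w$ is within $o(1)a(C_0B)$ of a constant in $L^p$-mean over $C_0B$. The volumes of $B$ and $C_0B$ are comparable, so $a(B)=(1+o(1))a(C_0B)$.
	This proves the claim by induction.

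	Now~\eqref{eq:weight} and the global estimate show that the mean of $|w/a(B)-1|^p$ over $B$ is $o(1)$ for all balls. We use the John--Str\"omberg theorem~\cite{Str79} in the charts: if on every cube a function is within $t$ of a
	constant outside a sufficiently small fixed fraction of the cube, then its mean oscillations are at most $Ct$. It yields $\|\log(w/a(M))\|_{\mathrm{BMO}}\to0$. Since $p\ne n$, there are constants $\lambda_k>0$ with
	$\|\log(J/\lambda_k^n)\|_{\mathrm{BMO}}\to0$. So the manifolds $N_k$, with distances divided by $\lambda_k$, satisfy (b) and hence (a). By Lemma~\ref{lem:poincare}, both $P(N_k)/\lambda_k$ and $P(N_k)$ tend to $P(M)>0$.
	Hence $\lambda_k\to1$, and (b) follows.
\end{proof}

For subsets of $\R^n$ this gives a stable version of the congruence theorem of~\cite{BN}.

\begin{theorem}
	Let $\Omega$ and $\Omega_k$ be bounded smooth domains in $\R^n$, $n\ge2$, and let $p\neq n$. Assume that $\dBM(W^{1,p}(\Omega),W^{1,p}(\Omega_k))\to1$. Then for large $k$ there are isometries $R_k$ of $\R^n$ and homeomorphisms
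	from $\overline\Omega$ onto $R_k\overline\Omega_k$ that converge to the identity uniformly and in $W^{1,q}(\Omega;\R^n)$ for every $q<\infty$.
\end{theorem}
\begin{proof}
	Let $f_k$ be as in Theorem~\ref{thm:bmo}. After a reflection we may assume that $f_k$ preserves the orientation. Since $K_k\to1$ and $J_{f_k}\to1$ in every $L^q$, we have $\dist(Df_k,SO(n))\to0$ in every $L^q(\Omega)$.
	The rigidity theorem of~\cite{FJM02} bounds the $L^2$-distance of $Df_k$ from a single rotation by a constant times $\|\dist(Df_k,SO(n))\|_2$. So there are rigid motions $R_k$ such that $R_kf_k\to\id$ in $W^{1,2}$.
	Interpolation and the Sobolev embedding finish the proof.
\end{proof}

We close with two examples. The first shows that $\mathrm{BMO}$ cannot be replaced by $L^\infty$ in Theorem~\ref{thm:bmo}. The same collapsing of curves is familiar from the $d_p$-convergence of Lee, Naber and
Neumayer~\cite{LNN23}. The second explains why $p=n$ is excluded from that theorem.

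\begin{example}
	Let $M=\R^2/(2\pi\mathbb Z)^2$, and let $N_k$ be $M$ with the flat metric multiplied by $(\sin^2x_2+e^{-k^2})^{1/k}$. The identity is conformal, and the logarithm of its Jacobian has $\mathrm{BMO}$-norm $O(1/k)$.
	So $W^{1,p}(N_k)$ converges to $W^{1,p}(M)$ in the Banach--Mazur distance. But the non-contractible curve $\{x_2=0\}$ has length $2\pi e^{-k/2}$ in $N_k$. Hence there are no uniformly bi-Lipschitz homeomorphisms from $M$ to $N_k$.
\end{example}

\begin{example}
	Let $p=n\ge3$ and $M=\R^n/(2\pi\mathbb Z)^n$, and let $N_k$ carry the conformal metric with volume density $1+\frac12\sin kx_1$. The $n$-energy does not change, and by Rellich's theorem $\int|u|^n\sin kx_1\to0$ uniformly on the
	unit ball of $W^{1,n}(M)$. So the identity is an $o(1)$-isometry between the Sobolev spaces, although the Jacobian of the underlying map does not converge in measure.
\end{example}

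\begin{thebibliography}{99}

\bibitem{AF84} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{Als83} D.~E. Alspach, \emph{Small into isomorphisms on $L_p$ spaces}, Illinois J. Math. \textbf{27} (1983), 300--314.

\bibitem{Ami65} D.~Amir, \emph{On isomorphisms of continuous function spaces}, Israel J. Math. \textbf{3} (1965), 205--210.

\bibitem{BN} M.~Biegert and R.~Nittka, \emph{Isometric lattice homomorphisms between Sobolev spaces}, arXiv preprint, 2008, revised 2009.

\bibitem{Boj85} B.~Bojarski, \emph{Remarks on the stability of reverse H\"older inequalities and quasiconformal mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 89--94.

\bibitem{Cam67} M.~Cambern, \emph{On isomorphisms with small bound}, Proc. Amer. Math. Soc. \textbf{18} (1967), 1062--1066.

\bibitem{CRW76} R.~R. Coifman, R.~Rochberg, and G.~Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. \textbf{103} (1976), 611--635.

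\bibitem{Die09} G.~Diestel, \emph{Sobolev spaces with only trivial isometries, II}, Positivity \textbf{13} (2009).

\bibitem{DK06} G.~Diestel and A.~Koldobsky, \emph{Sobolev spaces with only trivial isometries}, Positivity \textbf{10} (2006), 135--144.

\bibitem{FMP98} I.~Fonseca, S.~M\"uller, and P.~Pedregal, \emph{Analysis of concentration and oscillation effects generated by gradients}, SIAM J. Math. Anal. \textbf{29} (1998), 736--756.

\bibitem{FJM02} G.~Friesecke, R.~D. James, and S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. \textbf{55} (2002), 1461--1506.

\bibitem{Haj93} P.~Haj\l asz, \emph{Change of variables formula under minimal assumptions}, Colloq. Math. \textbf{64} (1993), 93--101.

\bibitem{Ham26} S.~Hamad, \emph{Isometric classification of Sobolev spaces}, arXiv:2611.09577.

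\bibitem{Hei80} S.~Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{IM01} T.~Iwaniec and G.~Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem{Lam58} J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem{LNN23} M.-C. Lee, A.~Naber, and R.~Neumayer, \emph{$d_p$ convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds}, Geom. Topol. \textbf{27} (2023), 227--350.

\bibitem{Lio84} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part~1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{Nec66} J.~Ne\v cas, \emph{Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives}, \'Equations aux d\'eriv\'ees partielles, Presses de l'Universit\'e de Montr\'eal, 1966, pp.~102--128.

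\bibitem{PW03} A.~Pe\l czy\'nski and M.~Wojciechowski, \emph{Sobolev spaces}, Handbook of the geometry of Banach spaces, vol.~2, North-Holland, 2003, pp.~1361--1423.

\bibitem{Res94} Yu.~G. Reshetnyak, \emph{Stability theorems in geometry and analysis}, Kluwer, 1994.

\bibitem{Roc73} R.~Rochberg, \emph{Almost isometries of Banach spaces and moduli of planar domains}, Pacific J. Math. \textbf{49} (1973), 445--466.

\bibitem{Roy88} H.~L. Royden, \emph{Real analysis}, third ed., Macmillan, 1988.

\bibitem{Shi66} Y.~Shikata, \emph{On a distance function on the set of differentiable structures}, Osaka J. Math. \textbf{3} (1966), 65--79.

\bibitem{Ste93} E.~M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

\bibitem{Str79} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\bibitem{Uch78} A.~Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. \textbf{30} (1978), 163--171.

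\bibitem{Vai71} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics, vol. 229, Springer, 1971.

\bibitem{VG75} S.~K. Vodop'janov and V.~M. Gol'd\v{s}te\u{\i}n, \emph{Lattice isomorphisms of the spaces $W^1_n$ and quasiconformal mappings}, Sibirsk. Mat. \v Z. \textbf{16} (1975), 224--246.

\end{thebibliography}

\end{document}
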